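# Conserved Spin Quantity beyond the Fermi Contour in Strained Hole Systems with Rashba and Dresselhaus Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin-orbit field of a (001) zincblende hole gas without expanding in the ⟨110⟩ strain or in the heavy-hole–light-hole mixing. For any nonzero shear strain and any realistic Luttinger parameters, a suitable asymmetry of a square well makes the linear and cubic terms of this field collinear in the whole $k$-space. Earlier solutions for realistic parameters hold only on one angle-averaged Fermi contour. In layered wells the cancellation extends to any prescribed order in $k$. An additional shear strain profile yields a persistent spin helix on every true, anisotropic Fermi contour, to the same order and without the restriction $\gamma_3=\pm\gamma_2$.

## I. Introduction

Spin transport in semiconductors without inversion symmetry is usually limited by Dyakonov-Perel relaxation. In a two-dimensional electron gas, equal linear Rashba and Dresselhaus spin-orbit coupling (SOC) conserves one spin component [1] and produces a persistent spin helix (PSH) [2,3]. The cubic Dresselhaus term spoils both in (001) wells. Other growth directions also admit a helix [4], but the cubic term limits its lifetime in all of them, and the best orientation gains about 30% [5]. A collinear spin-orbit (SO) field can be enforced by crystal symmetry [6], as in symmetric (110) wells. A (001) well has no such protection.

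For holes, Sacksteder and Bernevig found a PSH at $\gamma_2=-\gamma_3$ [7], and Dollinger *et al.* at $\gamma_3=0$ [8]. Neither condition is met in common semiconductors. The closest work is that of Wenk, Kammermeier and Schliemann [9], who combined strain with both types of SOC and reached realistic Luttinger parameters. Their spin quantity is conserved on a single circle, which replaces the anisotropic Fermi contour at one density. Their model is perturbative in the shear strain and stops at order $k^3$. A path-independent spin rotation still requires $\gamma_3=\pm\gamma_2$.

In this paper we remove these restrictions. We use the observation of Ref. [7] that the *direction* of the Rashba field of holes does not depend on the potential. We show that under shear strain the $\mathbf k$ dependence of its *magnitude* can be prescribed freely, to any finite order. It can therefore be matched to one component of the Dresselhaus field.

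Section II derives the effective Hamiltonian. Section III constructs the conserved quantity and the helix and gives a closed-form solution, which we apply to GaAs. Section IV is a summary.

## II. The Model

### A. Effective 4×4 Hole Hamiltonian

We set $\hbar^2/2m_0=1$, $\{A,B\}=(AB+BA)/2$ and $k^2=k_x^2+k_y^2$. For $\epsilon_{xx}=\epsilon_{yy}$ and $\epsilon_{xz}=\epsilon_{yz}=0$, the Luttinger, strain and bulk inversion asymmetry (BIA) terms are [9,10]

$$
\begin{aligned}
\mathcal H_{\rm L}&=-\gamma_1(k^2+k_z^2)+2\gamma_2[(J_x^2-\tfrac54)k_x^2+{\rm c.p.}]+4\gamma_3[\{J_x,J_y\}k_xk_y+{\rm c.p.}],\\
\mathcal H_{\rm S}&=-\tfrac{\delta}{2}(J_z^2-\tfrac54)+2d\epsilon_{xy}\{J_x,J_y\},\\
\mathcal H_{\rm BIA}&=\sum_i\left[\kappa_i(b_{41}J_i+b_{42}J_i^3)+\rho_i\mathcal V_i\right].
\end{aligned}\tag{1}
$$

Here $\delta$ is the strain splitting of heavy holes (HH) and light holes (LH). Up to cyclic permutation (c.p.),

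$$\kappa_x=k_x(k_y^2-k_z^2),\quad \mathcal V_x=\{J_x,J_y^2-J_z^2\},\quad \rho_x=k_x[C+b_{51}(k_y^2+k_z^2)+b_{52}k_x^2],$$

with $C=2C_k/\sqrt3$. All five BIA invariants are kept, and matrix elements of $k_z^3$ are symmetrized. We assume

$$\gamma_1>2\gamma_2>0,\qquad \gamma_3>0,\qquad \epsilon_{xy}\ne0 .\tag{2}$$

We use the axes $u\parallel[110]$ and $v\parallel[\bar110]$ and define $w=k_u^2-k_v^2$. The states $m_j=\frac32,-\frac12,-\frac32,\frac12$ are labeled $|{+}{\uparrow}\rangle,|{-}{\uparrow}\rangle,|{+}{\downarrow}\rangle,|{-}{\downarrow}\rangle$. Pauli matrices $\tau_{x,y,z}$ act on the first label and $\sigma_{u,v,z}$ on the second (App. A).

The well has hard walls at $z=\pm L/2$ and an even potential $V_c(z)$, which vanishes for the square well. We write the total Hamiltonian as $-H_0+\mathcal H'$, with

$$
\begin{aligned}
H_0={}&\gamma_1k^2+Mk_z^2+V_c+q\tau_z+(r_0-\sqrt3\gamma_3w)\tau_x-2\sqrt3\gamma_2k_uk_v\tau_y\sigma_z+sk_z\tau_y\Lambda,\\
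\mathcal H'={}&\mathcal H_{\rm BIA}+V(z)+U(z)\tau_x .
\end{aligned}\tag{3}
$$

The abbreviations are

$$M=\gamma_1-2\gamma_2\tau_z,\quad q=\tfrac\delta2+\gamma_2k^2,\quad r_0=-\sqrt3d\epsilon_{xy},\quad s=2\sqrt3\gamma_3k,\quad \Lambda=\frac{k_u\sigma_v-k_v\sigma_u}{k}.$$

The odd potential $V$ causes Rashba SOC. The odd function $U$ is $\sqrt3d$ times a variation of $\epsilon_{xy}$ across the well. Such gradients are a known source of SOC [11], and saddle-shaped bending gives $U\propto z$. Reference [9] corresponds to $V_c=U=0$ and $V\propto z$.

We treat $H_0$ exactly and $\mathcal H'$ to first order.

### B. Effective 2×2 Model for the First Subband

Call a function *regular* if it is a convergent power series in $k^2$ and $w$. The word *degree* refers to these two variables. Define

$$r\cos\varphi=r_0-\sqrt3\gamma_3w,\qquad r\sin\varphi=-2\sqrt3\gamma_2k_uk_v,$$

with $r=r_0$ and $\varphi=0$ at $k=0$. Because $r_0\neq0$, both $r$ and $\varphi/k_uk_v$ are regular.

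The unitary $T=e^{-i\varphi\tau_z\sigma_z/2}$ commutes with $\tau_y\Lambda$. It gives the block form of Broido and Sham [12]: on the eigenspaces $\Lambda=\pm1$ one has $T^\dagger H_0T=\gamma_1k^2+h(\pm s)$, where

$$h(s)=-M\partial_z^2+sY\partial_z+A+V_c,\qquad A=q\tau_z+r\tau_x,\qquad Y=-i\tau_y.\tag{4}$$

This operator is real. For the wells considered here its lowest eigenvalue $E$ is simple near $k=0$. Hence $E$ and the normalized real eigenfunction $\psi$ are analytic in $(q,r,s)$ [13].

Reversing $z$ is equivalent to reversing $s$. Thus $\psi=\psi_e+\psi_o$, where $\psi_e$ is even and $\psi_o$ is odd in both $z$ and $s$. The dispersion $\varepsilon=\gamma_1k^2+E$ is regular.

#### 1. Spin-orbit field

The lowest doublet is spanned by the columns of

$$W(\mathbf k)=T(\psi_e+\psi_o\Lambda)\,e^{i\vartheta\sigma_z/2}.$$

Löwdin partitioning, summed to all orders, selects the basis in which $W^\dagger(0)W(\mathbf k)$ is positive [14]. With $\psi_0=\psi|_{k=0}$ this means

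$$\tan\frac\vartheta2=\frac{\langle\psi_0|\tau_z|\psi_e\rangle}{\langle\psi_0|\psi_e\rangle}\tan\frac\varphi2 .\tag{5}$$

Pure HH or LH reference states, as used in Ref. [9], give $\vartheta=\pm\varphi$ instead. The general proofs below cover these choices too, since they use only that $\vartheta/k_uk_v$ is regular.

The effective Hamiltonian is

$$\mathcal H_{\rm eff}=-\varepsilon+W^\dagger\mathcal H'W=-\varepsilon+\boldsymbol\Omega\cdot\boldsymbol\sigma .$$

The second term is traceless because $\mathcal H'$ is odd under inversion combined with time reversal. The mirrors $u\to-u$ and $v\to-v$ act as $\sigma_u$ and $\sigma_v$, and time reversal makes $\boldsymbol\Omega$ odd in $\mathbf k$. The BIA part is therefore $(k_vD_u,\,k_uD_v,\,0)$ with regular functions $D_u$ and $D_v$.

For the remaining terms we use

$$T^\dagger\tau_xT=\tau_x\cos\varphi-\tau_y\sigma_z\sin\varphi,\qquad k\sigma_z\Lambda=-i(k_u\sigma_u+k_v\sigma_v).$$

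Before the rotation by $\vartheta$, they contribute $F\,\hat z\times\mathbf k+k_uk_vG\,\mathbf k$, with the regular functions

$$F=\frac2k\int\psi_e^{\mathsf T}(V+U\tau_x\cos\varphi)\psi_o\,dz,\qquad G=\frac{4\sqrt3\gamma_2}{rk}\int U\,\psi_e^{\mathsf T}Y\psi_o\,dz .\tag{6}$$

The rotation maps $\mathbf k$ to $(k_uR_v,\,k_vR_u)$, where

$$R_u=\cos\vartheta+\frac{k_u}{k_v}\sin\vartheta,\qquad R_v=\cos\vartheta-\frac{k_v}{k_u}\sin\vartheta .$$

Both functions are regular and equal to 1 at $k=0$. They satisfy $k_u^2R_v^2+k_v^2R_u^2=k^2$.

#### 2. Wave functions of the square well

Let $V_c=0$ and $K=(\pi/L)^2$. At $s=0$, the operator $h$ commutes with $k_z^2$. Since $M>0$ and $r\neq0$, its ground state is simple and equals $\chi f_0$, where

$$f_0=\sqrt{2/L}\cos\frac{\pi z}L,\qquad \chi=\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix},\qquad (q-2\gamma_2K,\ r)=-\frac\Delta2(\cos\theta,\ \sin\theta).$$

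Here $\Delta>0$ is the splitting of the two doublets with envelope $f_0$. The angle $\theta$ interpolates between HH and LH ground states, so these need no separate treatment. We abbreviate

$$m=\gamma_1-2\gamma_2\cos\theta,\qquad \mu=\gamma_1^2-4\gamma_2^2,\qquad \nu=-\frac{2\gamma_2\sin\theta}{m}\ne0 .$$

For finite $s$, let $\chi_a$ and $\chi_b$ be the $M$-orthonormal solutions of $(E-A)\chi_{a,b}=P_{a,b}M\chi_{a,b}$. Orient them so that $\chi_b^{\mathsf T}Y\chi_a=\mu^{-1/2}$, and write $P_b=-\lambda^2$. At $s=0$ one finds

$$P_a=K,\quad \lambda^2=\frac{m\Delta}\mu-K,\quad \chi_a=\frac{\chi}{\sqrt m},\quad \chi_b=\sqrt{\frac m\mu}\,(Y\chi+\nu\chi).\tag{7}$$

Thus $\lambda$ may be imaginary, but $\lambda^2>-K$. The case $\lambda=0$ is understood as a limit.

Inserting $\psi\propto\chi_af_e+\chi_bf_o$ into Eq. (4) gives, with $\tilde s=s/\sqrt\mu$,

$$-f_e''-\tilde sf_o'=P_af_e,\qquad -f_o''+\tilde sf_e'=-\lambda^2f_o .\tag{8}$$

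This has the form of the unstrained problem solved by Nedorezov [15]. It is invariant under $(f_e,f_o)(z)\to(f_e,-f_o)(-z)$. Since $E$ is simple, continuity from $s=0$ shows that $f_e$ is even and $f_o$ is odd.

At fixed $\lambda$, expand $f_e=f_0+\tilde s^2f_2+\dots$ and $f_o=\tilde sf_1+\tilde s^3f_3+\dots$. Then $(-\partial_z^2+\lambda^2)f_1=-f_0'$, and $(-\partial_z^2-K)f_2-f_1'$ is a multiple of $f_0$. With $y=\lambda L/2$, the solutions vanishing at the walls are

$$
\begin{aligned}
f_1&=-\frac{1}{K+\lambda^2}\left[f_0'(z)-f_0'(\tfrac L2)\frac{\sinh\lambda z}{\sinh y}\right],\\
f_2&=\frac{2\lambda\coth y}{L(K+\lambda^2)^2}\left[zf_0'(z)-\frac L2f_0'(\tfrac L2)\frac{\cosh\lambda z}{\cosh y}\right].
\end{aligned}\tag{9}
$$

### C. Summarized Results

To first order in SOC, and to all orders in the uniform strain and in $k$, the SO field is

$$
\begin{aligned}
\Omega_u&=k_v\,(D_u-R_uF+k_u^2R_vG),\\
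\Omega_v&=k_u\,(D_v+R_vF+k_v^2R_uG),\qquad \Omega_z=0 .
\end{aligned}\tag{10}
$$

The profiles $V$ and $U$ enter only through $F$ and $G$, and they do so linearly. The function $G$ depends on $U$ alone.

## III. Conserved Spin Quantity

We consider

$$\Sigma=\sum_{\mathbf k}\sum_{\alpha\beta}c^\dagger_{\mathbf k\alpha}(\sigma_v)_{\alpha\beta}c_{\mathbf k\beta},$$

where the sum is not restricted to a contour. This operator commutes with $\mathcal H_{\rm eff}$, including spin-independent scattering, exactly when $\Omega_u=0$. For arbitrary $\delta$ and arbitrary BIA coefficients, we prove the following under condition (2).

**(i)** In the uniformly strained square well there is an odd potential $V$, with three amplitudes, for which $\Omega_u=\mathcal O(k^5)$. In the model truncated at cubic order, $\Sigma$ is then conserved in the whole $k$-space.

**(ii)** Let $\gamma_2^2\ne3\gamma_3^2$. For every $N$ there are a piecewise constant $V_c$ and an odd $V$ such that, with uniform strain, $\Omega_u=\mathcal O(k^{2N+3})$.

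**(iii)** Suppose that the subband mass along $u$ is finite. In the wells of (i), with $N=1$, and of (ii), one can choose $V$ and $U$ such that

$$\boldsymbol\Omega=Q(\varepsilon)\,\frac{\partial\varepsilon}{\partial k_u}\,\hat v+\mathcal O(k^{2N+3})\tag{11}$$

for a polynomial $Q$. For $N=1$, a linear profile $U\propto z$ suffices.

All three statements follow from one property of the kernels in Eq. (6),

$$n_V=\psi_e^{\mathsf T}\psi_o/s,\qquad n_U=\psi_e^{\mathsf T}Y\psi_o/s .$$

Call a kernel *$N$-independent* if its Taylor coefficients of degree at most $N$ are linearly independent functions of $z$. This property survives a change of the local coordinates $(k^2,w)$. It also survives multiplication by a regular function that is nonzero at $k=0$.

The Taylor coefficients are odd in $z$. If they are independent, their Gram matrix is invertible. A linear combination of them, used as $V$, then gives $F$ any desired Taylor polynomial of degree $N$. The same holds for $U$ and $G$.

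For $U=0$, Eq. (10) requires only that

$$F=D_u/R_u\quad\text{through degree }N.\tag{12}$$

Statements (i) and (ii) thus reduce to the $N$-independence of $n_V$. The choice $F=-D_v/R_v$ conserves $\sigma_u$ instead.

### A. Conserved Spin Quantity in the Square Well

By Eq. (7), $\chi_a^{\mathsf T}\chi_b=\nu/\sqrt\mu$ and $\chi_a^{\mathsf T}Y\chi_b=-1/\sqrt\mu$ at $k=0$. Both kernels are therefore nonvanishing regular multiples of

$$\frac{f_ef_o}{\tilde s}=f_0f_1+\left[\lambda^2(\mathbf k)-\lambda^2(0)\right]f_0\frac{\partial f_1}{\partial\lambda^2}+\tilde s^2(f_1f_2+f_0f_3)+\mathcal O(k^4).\tag{13}$$

The variables $(\tilde s^2,\lambda^2)$ are local coordinates, since $\tilde s^2\propto k^2$ and

$$\frac{\partial\lambda^2}{\partial w}=\frac{2\sqrt3\gamma_1\gamma_3\sin\theta}{\mu}\neq0 .$$

It remains to show that the three functions of $z$ in Eq. (13) are independent.

They are entire functions, so a linear relation inside the well would also hold at $z=3L/2$. There $f_0=0$, while Eq. (9) gives

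$$f_1=\frac{4f_0'(\frac L2)\cosh^2y}{K+\lambda^2},\qquad f_2=-\frac{4\lambda\coth y\;f_0'(\frac L2)\cosh^2y}{(K+\lambda^2)^2}.$$

Neither value vanishes for $\lambda^2>-K$. Hence the third function cannot occur in the relation.

A relation between the first two would mean $\partial f_1/\partial\lambda^2=cf_1$. Applying $-\partial_z^2+\lambda^2$ gives $f_1=cf_0'$. This is impossible, because $f_1\not\equiv0$ vanishes at the wall and $f_0'$ does not. This proves (i).

The cancellation leaves a finite spin splitting. At linear order $\Omega_v=k_u(D_u+D_v)$. The $\rho_z$ term of Eq. (A1) is proportional to $\Lambda$ at this order and drops out of the sum. The other terms give, exactly in the strain,

$$\Omega_v=k_u\sin\theta\left[C_k+\sqrt3K\left(b_{41}+\tfrac74b_{42}+\tfrac12b_{51}\right)\right]+\mathcal O(k^3).\tag{14}$$

### B. Conserved Spin Quantity to Arbitrary Order

Insert $N+1$ symmetric pairs of thin barriers into the well. In each barrier the wave function contains an exponential whose rate depends on a different combination of $k^2$ and $w$. Appendix B proves that suitable heights and positions make both kernels $N$-independent. Together with Eq. (12), this proves (ii).

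Statements (i) and (ii) extend beyond first order in SOC if the singular term $b_{52}k_z^3$ is omitted. Then $\mathcal H'$ is bounded relative to $H_0$, and the exact Löwdin Hamiltonian is analytic in the amplitudes of $V$ and in the BIA coefficients [13]. Symmetry still makes $\Omega_z$ vanish and $\Omega_u/k_v$ regular. The Jacobian of the Taylor coefficients of $\Omega_u/k_v$ with respect to the amplitudes has just been shown to be invertible. The implicit function theorem therefore gives a solution to all orders in SOC for sufficiently weak BIA.

### C. Persistent Spin Helix

Now allow $U\ne0$. The condition $\Omega_u=0$ gives $F=(D_u+k_u^2R_vG)/R_u$. Inserting this into $\Omega_v$ turns Eq. (11) into

$$R_uD_v+R_vD_u+k^2G=2R_u\,Q(\varepsilon)\,\frac{\partial\varepsilon}{\partial(k_u^2)} .\tag{15}$$

Regard both sides as power series in the independent variables $k^2$ and $w$, and first set $k^2=0$. The factor multiplying $Q$ is invertible because the mass is finite. By the Hellmann-Feynman theorem,

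$$\frac{\partial\varepsilon}{\partial w}\Big|_0=-\sqrt3\gamma_3\langle\psi_0|\tau_x|\psi_0\rangle .$$

This equals $-\sqrt3\gamma_3\sin\theta\ne0$ in the square well and stays nonzero for thin barriers. Hence $w$ can be expressed as a series in $\varepsilon-\varepsilon(0)$, and Eq. (15) at $k^2=0$ determines $Q$ through degree $N$.

The remainder of Eq. (15) is divisible by $k^2$ and determines $G$ through degree $N-1$. We choose $U$ to produce this $G$. We then choose $V$, which leaves $G$ unchanged, to produce the required $F$.

For $N=1$ only $G(0)$ is needed. On $(0,L/2)$, the function $f_1$ solves $(-\partial_z^2+\lambda^2)f_1=-f_0'>0$ with zero boundary values. Since $\lambda^2>-K$, the maximum principle gives $f_1>0$. Thus $\int zf_0f_1\,dz>0$, and $U\propto z$ suffices. This proves (iii).

To the stated order, the two Fermi contours at energy $E_F$ are

$$\varepsilon(k_u\mp Q(E_F),\,k_v)=E_F .$$

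They are rigidly shifted copies of the true contour, including its warping and nonparabolicity. This is the shifting property that underlies the SU(2) symmetry of Ref. [2], and it does not depend on the choice of basis.

Since $\partial\varepsilon/\partial k_u$ is $\hbar$ times the velocity along $u$, the spin rotates about $\hat v$ by an angle of modulus $2|Q(u_2-u_1)|$ on any elastic path from $u_1$ to $u_2$. The same profiles serve all Fermi energies. Only the pitch changes.

### D. Example: p-doped GaAs

The shaped potential of (i) can be replaced by three simple controls: a uniform field $V=V'z$, bending $U=U'z$, and the strain ratio $\theta$.

Strong tension along $v$ turns the ground state into a heavy hole quantized along $v$. Such a flip of the quantization axis has been observed in GaAs dots [16]. It corresponds to $\theta=-2\pi/3$, where $J_u$ and $J_z$ vanish within the doublet. The dominant $b_{41}$ field is then already nearly collinear.

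Set $\theta=-2\pi/3+\theta_1$ at $k=0$ and $\zeta=K/\Delta\ll1$. We count $\theta_1$ and the ratios $b_{42}/b_{41}$, $b_{51}/b_{41}$, $b_{52}/b_{41}$ as $\mathcal O(\zeta)$. Define

$$\alpha=F(0),\qquad \alpha_U=2\sqrt3\gamma_3U'/\Delta ,$$

which, like $C$, are counted as being of the order of $b_{41}K$. Appendix C gives $\Omega_u=k_v(a_0+a_1k^2+a_2w)+\mathcal O(k^5)$. To leading order, with $m=\gamma_1+\gamma_2$,

$$
\begin{aligned}
a_0={}&-\alpha-\tfrac98C,\\
\Delta\,a_1={}&\tfrac32(\gamma_2+4\gamma_3)b_{41}K+\tfrac98(\gamma_2C-b_{52}\Delta)+\frac{3\gamma_2^2}{m}\alpha-2\gamma_2\alpha_U,\\
\Delta\,a_2={}&\tfrac{15}2\gamma_3b_{41}K+\tfrac38(2\gamma_2+\gamma_3)C+\tfrac3{16}(b_{42}+3b_{51}-3b_{52})\Delta\\
&-\Big(2\gamma_2+2\gamma_3-\frac{3\gamma_2\gamma_3}{m}\Big)\alpha+2(\gamma_3-2\gamma_2)\alpha_U-\tfrac{\sqrt3}4b_{41}\Delta\,\theta_1 .
\end{aligned}\tag{16}
$$

The conditions $a_0=a_1=a_2=0$ determine $\alpha$, $\alpha_U$ and $\theta_1$ in turn. The omitted terms are continuous in $(\alpha,\alpha_U,\theta_1/\zeta)$ and are smaller by $\mathcal O(\zeta^{1/2})$, uniformly on bounded sets. By Brouwer's fixed point theorem, the full cubic-order conditions have a nearby solution for small $\zeta$.

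For GaAs we use $(\gamma_1,\gamma_2,\gamma_3)=(6.98,\,2.06,\,2.93)$ and $\sqrt3d=4.8$ eV [17]. The BIA coefficients are $C_k=-3.4$ meV Å and $(b_{41},b_{42},b_{51},b_{52})=(-81.93,\,1.47,\,0.49,\,-0.98)$ eV Å³ [10]. For $L=600$ Å and $\Delta=40$ meV one has $\zeta\approx1/380$, and Eq. (16) gives

$$\alpha\approx4.4\ \text{meV Å},\qquad \alpha_U\approx-9.2\ \text{meV Å},\qquad \theta_1\approx0.17 .$$

These values correspond to $\epsilon_{xy}\approx-0.4\%$, a field of about 0.9 kV/cm and a radius of curvature of about 50 μm. The surviving field (14) has a slope of about 7 meV Å. The numbers are leading-order estimates.

The perturbation is moderate. One has $|U'|L\approx6$ meV, well below $\Delta$, and the two forces on the doublet, $V'$ and $U'\sin\theta$, nearly cancel.

No bending is needed if

$$b_{52}\Delta=\tfrac43(\gamma_2+4\gamma_3)b_{41}K+\gamma_2\frac{\gamma_1-2\gamma_2}{\gamma_1+\gamma_2}\,C .\tag{17}$$

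This has a solution $\Delta>0$ for both GaAs and InSb, where $b_{41}$, $b_{52}$ and $C_k$ are all negative. At first order in SOC, a whole-$k$-space solution therefore exists in this regime even for the unmodified 4×4 Hamiltonian of Ref. [9].

For GaAs, Eq. (17) gives $\Delta\approx36$ meV at $L=1500$ Å. The required potential drop then exceeds the subband spacing, so first order is not quantitatively reliable at that particular point.

#### Range of validity

Statements (i)–(iii) concern the expansion around $k=0$. It requires $\gamma_{2,3}k^2$ to be small compared with $|r_0|$, which favors strong shear strain. We have not bounded the amplitudes of the profiles, or the remainders uniformly in $N$. For large $N$ the result is therefore an existence statement. The potentials are total potentials and include any Hartree contribution.

As in Refs. [7–9], scattering is taken to be spin independent in the Löwdin basis. The overlap $W^\dagger(\mathbf k)W(\mathbf k')$ also contains the Elliott-Yafet term

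$$12i\gamma_3^2\,\|\partial_s\psi\|^2(\mathbf k\times\mathbf k')_z\,\sigma_z ,$$

which our construction does not remove. In the example $\|\partial_s\psi\|^2\approx(1+\nu^2)K/\Delta^2$, so this amplitude is about $10^{-3}k^2/K$.

## IV. Summary

In a shear-strained (001) hole gas, the asymmetry of the well controls the magnitude of the Rashba field as a function of $\mathbf k$. Three amplitudes suffice to conserve a spin component in the whole $k$-space through cubic order. This holds for HH-like, LH-like and mixed ground states, with all BIA invariants included. Layered wells reach any prescribed order.

A shear strain profile adds a persistent spin helix on the true Fermi contours for realistic $\gamma_3/\gamma_2$. In contrast to the electron case [5], the cubic Dresselhaus term thus sets no intrinsic limit on the helix for holes.

## Appendix A: BIA Terms in the Rotated Basis

In the basis of Sec. II A,

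$$J_u=\tfrac12\sigma_u(\sqrt3\tau_x+1-\tau_z),\quad J_v=\tfrac12\sigma_v(\sqrt3\tau_x-1+\tau_z),\quad J_z=\sigma_z(\tfrac12+\tau_z).$$

It follows that

$$J_z^2-\tfrac54=\tau_z,\qquad J_u^2-J_v^2=\sqrt3\tau_x,\qquad 2\{J_u,J_v\}=\sqrt3\tau_y\sigma_z,$$

$$2\{J_u,J_z\}=-\sqrt3\tau_y\sigma_v,\qquad 2\{J_v,J_z\}=\sqrt3\tau_y\sigma_u .$$

These relations give Eq. (3). Using also $J_{x,y}^2=\frac54-\frac12\tau_z\mp\frac{\sqrt3}2\tau_y\sigma_z$, one obtains

$$
\begin{aligned}
\mathcal H_{\rm BIA}={}&(b_{41}+\tfrac74b_{42})\,\mathbf J\cdot\boldsymbol\kappa+\tfrac34b_{42}(-\tau_z\sigma_u\kappa_u+\tau_z\sigma_v\kappa_v+\sigma_z\kappa_z)\\
&+\tfrac14\rho_v\sigma_u(\sqrt3\tau_x-3)+\tfrac14\rho_u\sigma_v(\sqrt3\tau_x+3)-\tfrac{\sqrt3}2\rho_z\tau_y ,
\end{aligned}\tag{A1}
$$

where

$$\kappa_u=k_v(k_z^2+\tfrac w2),\qquad \kappa_v=k_u(k_z^2-\tfrac w2),\qquad \kappa_z=-2k_uk_vk_z,$$

$$\rho_{u,v}=k_{u,v}\left[C+b_{51}k_z^2+b_{52}k^2\mp\tfrac12(b_{52}-b_{51})w\right].$$

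Projection on pure HH states reproduces the linear coefficient $-\frac{\sqrt3}2C_k-\frac34(b_{42}+b_{51})K$ of Ref. [9].

## Appendix B: Independence of the Kernels in Layered Wells

We use $(k^2,r)$ as local coordinates. Place barriers of height $V_j$ and common width $\ell$ at $\pm z_j$, for $j=0,\dots,N$.

As $\ell\to0$ at fixed heights, $V_c\to0$ in $L^2$. The eigenvalue $E$, the function $\psi$ and their parameter derivatives then converge to those of the square well, the functions in the $C^1$ norm. The conditions established in steps 1 and 2 are open. It suffices to verify them in this limit, and they then hold for small $\ell>0$.

### 1. Exponents

Inside a barrier, the solutions of $h\psi=E\psi$ are combinations of terms $\xi e^{pz}$ with

$$X_+X_--r^2+s^2p^2=0,\qquad \xi=\Big(1,\,-\frac{r+sp}{X_-}\Big)^{\mathsf T}.\tag{B1}$$

Here $X_\pm=V_j-E\pm q-m_\pm p^2$ and $m_\pm=\gamma_1\mp2\gamma_2$.

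For large $V_j$ and small $k$ there are four simple real roots. Let $p$ be the largest. It is a regular function with $p^2\simeq V_j/m_+$. At $k=0$ the number $t=r/X_-$ is nonzero and tends to zero as $V_j\to\infty$.

Differentiate Eq. (B1) at $k=0$. With $X_+/X_-=t^2$ and $X_+-X_-=2q+4\gamma_2p^2$, this gives

$$(m_++m_-t^2)\,d(p^2)=-(1+t^2)\,dE-2t\,dr+\left[\frac{\gamma_2^2-3\gamma_3^2}{\gamma_2}(1-t^2)-\frac{6\gamma_3^2q}{\gamma_2r}\,t\right]d(k^2).$$

The $dr$ component is a nonzero combination of $1+t^2$ and $t$. The $d(k^2)$ component also contains $1-t^2$, with a nonzero coefficient. Their ratio is therefore a nonconstant rational function of $t$. We can thus choose $N+1$ arbitrarily large heights for which the gradients $\nabla p_j$ are nonzero and pairwise nonparallel.

### 2. Amplitudes

Let $c\,\xi e^{p(z-z_j)}$ be the corresponding term of $\psi$, and let a dot denote $\partial_s$ at $s=0$. Since $p$ is the largest root, the exponent $2p$ arises in the kernels only from the product of this term with itself. Its amplitudes at $k=0$ are

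$$c\,(\dot c\,\xi^{\mathsf T}\xi+c\,\xi^{\mathsf T}\dot\xi)\ \ \text{in }n_V,\qquad c^2p/X_-\ \ \text{in }n_U.\tag{B2}$$

The coefficient $c$ is linear in $\psi(z_j)$ and $\psi'(z_j)$. At $s=0$, $M$-orthogonality gives $c=\xi^{\mathsf T}M(p\psi+\psi')/(2p\,\xi^{\mathsf T}M\xi)$. Inserting the square-well solution yields, up to a common factor,

$$
\begin{aligned}
c&=\xi^{\mathsf T}M\chi_a\,(pf_0+f_0'),\\
\dot c&=\mu^{-1/2}\,\xi^{\mathsf T}M\chi_b\,(pf_1+f_1')+(\text{a combination of }f_0\text{ and }f_0'),
\end{aligned}
$$

evaluated at $z_j$.

Because $r\ne0$, both $\chi_a$ and $\chi_b$ have a nonzero first component. Since $\xi\to(1,0)^{\mathsf T}$, both prefactors are nonzero for large $V_j$. By Eq. (9) and $\lambda^2\ne-K$, the function $pf_1+f_1'$ is not a combination of $f_0$ and $f_0'$.

Both amplitudes (B2) are thus analytic functions of $z_j$ that do not vanish identically. We choose distinct $z_j\in(0,L/2)$ away from their zeros.

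### 3. Independence

A linear relation among the Taylor coefficients of a kernel is a constant-coefficient differential operator in $(k^2,r)$ that annihilates the kernel at $k=0$ for all $z$. Let $n\le N$ be its order and $\Pi\neq0$ its homogeneous part of order $n$.

In barrier $j$ the result is a sum of exponentials with polynomial coefficients. The coefficient of $(z-z_j)^ne^{2p_j(z-z_j)}$ is the amplitude (B2) times $\Pi(2\nabla p_j)$, and it must vanish.

Hence $\Pi$ vanishes on $N+1$ distinct lines. A nonzero binary form of degree $n\le N$ vanishes on at most $n$ lines. This contradiction shows that both kernels are $N$-independent.

## Appendix C: Expansion for Strong Strain

We measure lengths in units of $L$, so that $\lambda\sim\zeta^{-1/2}$. Outside wall layers of width $1/\lambda$, Eqs. (7) and (9) give

$$\psi_e\simeq\chi f_0,\qquad \psi_o\simeq-\frac s\Delta(Y\chi+\nu\chi)f_0',$$

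with $\theta$ and $\Delta$ evaluated at $q(\mathbf k)$ and $r(\mathbf k)$.

The corrections follow from Eqs. (8) and (9). One has $f_2=\mathcal O(\lambda^{-3})$, $\int f_1'^2dz=\mathcal O(\lambda^{-3})$ and $\int zf_0f_3\,dz=\mathcal O(\lambda^{-5})$. The $s$ dependence of $E$ rotates $\chi_{a,b}$ by $\mathcal O(\zeta^2k^2)$. These terms and the wall layers change $a_1$ and $a_2$, which are $\mathcal O(\zeta)$, by $\mathcal O(\zeta^{3/2})$.

Near $\theta=-2\pi/3$ we have, to degree one,

$$\theta_k\equiv\theta(\mathbf k)-\theta(0)=-\frac{\sqrt3(\gamma_2k^2+\gamma_3w)}\Delta,\qquad \Delta(\mathbf k)-\Delta(0)=\gamma_2k^2-3\gamma_3w,$$

$$\varphi=-\frac{8\gamma_2k_uk_v}\Delta,\qquad \vartheta=-\frac\varphi2,\qquad R_u=1+\frac{4\gamma_2k_u^2}\Delta .$$

With $\int zf_0f_0'\,dz=-\frac12$, Eq. (6) becomes

$$F=\frac{2\sqrt3\gamma_3}{\Delta}\left[\nu V'+(\cos\theta+\nu\sin\theta)U'\right],\qquad G=-\frac{8\gamma_2\alpha_U}\Delta .$$

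Expanding the $\mathbf k$ dependence of $F$ gives

$$F=\alpha\left[1+\Big(\frac1{\sqrt3}+\frac{\sqrt3\gamma_2}m\Big)\theta_k-\frac{\gamma_2k^2-3\gamma_3w}\Delta\right]+\frac2{\sqrt3}\alpha_U\theta_k .\tag{C1}$$

Equation (A1) gives

$$
\begin{aligned}
D_u={}&\Big(K+\frac w2\Big)\Big[\tfrac38b_{42}-\tfrac{\sqrt3}2b_{41}(\theta_1+\theta_k)\Big]-\tfrac{\sqrt3}8C(\theta_1+\theta_k)\\
&-\tfrac98\Big[C+b_{51}K+b_{52}k^2+\tfrac12(b_{52}-b_{51})w\Big]\\
&+\Big(\tfrac32\gamma_2C+12\gamma_3b_{41}K\Big)\frac{k_u^2}\Delta .
\end{aligned}\tag{C2}
$$

The first two lines are the expectation value of the $\sigma_u$ terms in the state $\chi f_0$.

In the last line, the $C$ term comes from rotating the $\sigma_v$ terms by $T$ and by $\vartheta$. Here $T^\dagger\sigma_vT\simeq\sigma_v+\varphi\tau_z\sigma_u$, while $\tau_x\sigma_v$ commutes with $T$. For $b_{41}$ the two rotations cancel.

The $b_{41}$ term in the last line comes from $\kappa_zJ_z$. The matrix elements of $k_zJ_z$ between $\psi_e$ and $\psi_o\Lambda$ sum to $-6\gamma_3K(k_u\sigma_u+k_v\sigma_v)/\Delta$.

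The $\rho_z$ term changes $a_0$ by $\mathcal O(\zeta)$ and $a_{1,2}$ by $\mathcal O(\zeta^2)$, and is omitted. Inserting Eqs. (C1) and (C2) into Eq. (10), with $2k_u^2=k^2+w$, gives Eq. (16).
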